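\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Alt}{{\mathfrak A}}
\newcommand{\OOO}{{\mathscr O}}
\newcommand{\LLL}{{\mathscr L}}
\newcommand{\Sy}{\operatorname{S}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\mathscr{H}\!\mathit{om}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}

\begin{document}

\title{Icosahedral quotients via vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's theorem that every linear representation of the binary icosahedral group has a rational quotient. The proof shows that the quotients of the projectivized representations are rational too, including the five-dimensional case left open by Prokhorov.
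\end{abstract}

\maketitle

\section{Introduction}

The rotations of a regular icosahedron form the alternating group $\Alt_5$. Their lifts to $\SU_2$ form the binary icosahedral group $\tilde\Alt_5$ of order $120$. Noether's problem, in its geometric form, asks whether the quotient of a vector space by a finite linear group is rational (see \cite{CTS}). For $\tilde\Alt_5$ the answer is known for all representations.

\begin{theorem}[{\cite[Theorem~1.2]{P}}]
\label{thm:main}
For every finite-dimensional complex representation $V$ of $\tilde\Alt_5$, the quotient $V/\tilde\Alt_5$ is a rational variety.
\end{theorem}

The difficulty lies in the four irreducible representations $V_4$, $V_4'$, $V_5$, $V_6$ of dimension greater than three. The case of $V_4$ goes back to \cite{KP}, and that of $V_4'$ to \cite{KV} and \cite{Maeda}. Prokhorov \cite{P} treats all four by Sarkisov links. For $V_4$ he computes the branch curve of a quotient of the plane and applies the theory of standard conic bundles. For $V_4'$ he uses a flop over the Segre cubic, and for $V_6$ he constructs a link of fivefolds with the help of the classification of links of threefolds. For $V_5$ he uses the quadrics through a quintic del Pezzo surface, following Shepherd-Barron \cite{SB}.

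In this paper all of that is replaced by two elementary lemmas on equivariant vector bundles, which are proved in Section~\ref{sect:pre}. In Sections~\ref{sect:V46}, \ref{sect:V4prime} and~\ref{sect:V5} we obtain equivariant birational equivalences
\[
\begin{array}{ll}
\PP(V_4)\approx \PP(V_2)\times\PP^2,\qquad & \PP(V_6)\approx \PP(V_4)\times\PP^2,\\[3pt]
\PP(V_4')\approx M_{0,5}\times\PP^1, & \PP(V_5)\approx \PP(V_4')\times\PP^1,
\end{array}
\]
where the group acts trivially on each second factor. Three of them come from one construction, namely applying a differential operator to a form. Thus everything is reduced to quotients of rational curves and surfaces, and in Section~\ref{sect:proof} we deduce Theorem~\ref{thm:main}. The same argument gives more.

\begin{theorem}
\label{thm:proj}
For every non-zero finite-dimensional complex representation $V$ of $\tilde\Alt_5$, the quotient $\PP(V)/\tilde\Alt_5$ is a rational variety.
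\end{theorem}

This is stated in \cite[\S~8]{P} for $V\not\simeq V_5$. For $V_5$, rationality is obtained there only after multiplying by $\PP^1$.

The tools are not new. Lemma~\ref{lemma:noname} is a form of the no-name lemma (see \cite{BK}, \cite{CTS}, \cite{Dom}), and Lemma~\ref{lemma:double} is the double bundle method of Bogomolov and Katsylo \cite{BK}. The rational maps in Section~\ref{sect:V46} come from Sylvester's canonical form of a binary form of odd degree. These maps and the one in Section~\ref{sect:V4prime} also underlie the links in \cite{P}, but here we never have to resolve them or study their degenerate fibers. In Section~\ref{sect:V4prime} we use the known fact that an odd number of marked points splits a conic; see \cite{Ts} and \cite{R} for its role in the theory of cross-ratios. The cubics of Section~\ref{sect:V5} were studied by Hitchin \cite{H}. We have not found the resulting fibration of $\PP(V_5)$ over $\PP(V_4')$ in the literature.

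\section{Preliminaries}
\label{sect:pre}

\begin{notation}
The ground field is $\CC$, and varieties are irreducible and quasi-projective.
\begin{itemize}
\item $G:=\tilde\Alt_5$ and $Z:=\{\pm1\}\subset G$, so that $G/Z=\Alt_5$. The normal subgroups of $G$ are $\{1\}\subset Z\subset G$.
\item $\PP(V)$ is the space of lines in $V$, and $\OOO(-1)\subset\PP(V)\times V$ is the tautological line bundle. We identify a vector bundle with its total space.
\item $X\approx Y$ means that there is a $G$-equivariant birational map $X\dashrightarrow Y$. The action on the spaces denoted by $\PP^n$ and $\Aff^n$ is always trivial.
\end{itemize}
Let $V_2$ be the representation given by $G\subset \SU_2$. The nine irreducible representations of $G$ are the following (see e.g.\ the character table in \cite[Appendix]{P}):
\begin{itemize}
\item $V_n:=\Sy^{n-1}(V_2)$ for $1\le n\le 6$;
\item the twists $V_2'$ and $V_3'$ of $V_2$ and $V_3$ by an outer automorphism;
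\item $V_4':=\CC^5/\CC\cdot(1,\dots,1)$, where $\Alt_5$ permutes the coordinates.
\end{itemize}
All of them are self-dual. The element $-1\in Z$ acts as $-1$ on $V_2$, $V_2'$, $V_4$, $V_6$, and trivially on the others. If $U\neq V_1$ is irreducible, then the kernel of the action on $\PP(U)$ is $Z$.
\end{notation}

The only rationality result that we quote is the classical one.

\begin{theorem}[L\"uroth, Castelnuovo; see {\cite[Ch.~V]{B}}]
\label{thm:Cast}
A unirational complex variety of dimension at most two is rational. In particular, the quotient of a rational variety of dimension at most two by a finite group is rational.
\end{theorem}

\begin{lemma}
\label{lemma:noname}
Let $G$ act on a variety $B$ with kernel $N$. Let $E$ and $F$ be $G$-vector bundles on $B$ whose fibers at each point are isomorphic as $N$-modules. Then $E$ and $F$ are isomorphic as $G$-vector bundles over a dense invariant open subset of $B$.

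In particular, if $E$ has rank $r$ and $N$ acts on it trivially, then $E\approx B\times\Aff^r$ and $\PP(E)\approx B\times\PP^{r-1}$.
\end{lemma}

\begin{proof}
Each $g\notin N$ has a proper closed fixed locus, so some point $b\in B$ has stabilizer $N$. Replace $B$ by an invariant affine neighborhood of the orbit of $b$. Then there is a homomorphism $s\colon E\to F$ that is an isomorphism of $N$-modules at $b$ and vanishes at the other points of the orbit. The homomorphism
\[
t:=\sum_{g\in G} g\circ s\circ g^{-1}
\]
is equivariant, and $t(b)=|N|\,s(b)$. Hence the invariant open set where $t$ is invertible is not empty. For the last assertion take $F=B\times\Aff^r$.
\end{proof}

\begin{lemma}
\label{lemma:double}
Let $\beta\colon V\times U\to W$ be an equivariant bilinear map of representations of $G$, where $\dim U=\dim W+1\ge 2$. Suppose that there are $v_0\in V$ and $u_0\in U$ such that $\beta(v_0,u_0)=0$ and both maps
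\[
\beta(v_0,\,\cdot\,)\colon U\to W,\qquad \beta(\,\cdot\,,u_0)\colon V\to W
\]
are surjective. Then $\PP(V)\approx\PP(E)$, where $E\subset B\times V$ is a $G$-subbundle of rank $\dim V-\dim W$ over a dense invariant open subset $B\subset\PP(U)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of points $[u]$ such that $\beta(\,\cdot\,,u)$ is surjective, and put
\[
E:=\{([u],v)\in B\times V \mid \beta(v,u)=0\}.
\]
This is a $G$-subbundle of the required rank. On the open set of those $v\in V$ for which $\beta(v,\,\cdot\,)$ is surjective, the kernel of $\beta(v,\,\cdot\,)$ is a line. This defines a morphism $\kappa$ from that set to $\PP(U)$. Since $\kappa(v_0)=[u_0]\in B$, the open set $\kappa^{-1}(B)$ is not empty. Over it the projection $E\to V$ has the inverse $v\mapsto(\kappa(v),v)$. As $E$ is irreducible, the projection is birational. It commutes with $G$ and with scalar multiplication, so $\PP(E)\approx\PP(V)$.
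\end{proof}

\section{The quotients $\PP(V_4)/\Alt_5$ and $\PP(V_6)/\Alt_5$}
\label{sect:V46}

\begin{theorem}
\label{thm:V46}
We have $\PP(V_4)\approx\PP(V_2)\times\PP^2$ and $\PP(V_6)\approx\PP(V_4)\times\PP^2$. In particular, $\PP(V_4)/\Alt_5$ and $\PP(V_6)/\Alt_5$ are rational.
\end{theorem}

\begin{proof}
Let $k\in\{2,3\}$. Regard $V_{2k}$ and $V_k$ as the spaces of forms in $x,y$ of degrees $2k-1$ and $k-1$. Regard $V_{k+1}$ as the space of forms of degree $k$ in $\partial_x,\partial_y$. Consider the equivariant map
\[
\beta\colon V_{2k}\times V_{k+1}\to V_k,\qquad \beta(f,D)=Df,
\]
and take $f_0:=x^ky^{k-1}$, $D_0:=\partial_y^k$. Then $D_0f_0=0$, and $D_0\colon V_{2k}\to V_k$ is surjective. The derivatives $\partial_x^a\partial_y^{k-a}f_0$ with $1\le a\le k$ are non-zero multiples of $x^{k-a}y^{a-1}$, so they span $V_k$. By Lemma~\ref{lemma:double} we have $\PP(V_{2k})\approx\PP(E)$, where $E\subset B\times V_{2k}$ is a subbundle of rank $k$ over an open subset $B\subset\PP(V_{k+1})$. The kernel of the action on $B$ is $Z$, and $-1$ acts on $E$ as $-1$. By Lemma~\ref{lemma:noname} we may replace $E$ by any other $G$-bundle of rank $k$ on which $-1$ acts as $-1$.

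For $k=3$ take $\OOO(-1)^{\oplus3}$. This gives $\PP(V_6)\approx\PP(V_4)\times\PP^2$.

For $k=2$ take $B\times V_2$. This gives $\PP(V_4)\approx\PP(V_3)\times\PP(V_2)$. Now view this product as the projectivization of the bundle $\PP(V_2)\times V_3$ over $\PP(V_2)$. Since $Z$ acts on this bundle trivially, Lemma~\ref{lemma:noname} gives $\PP(V_4)\approx\PP(V_2)\times\PP^2$.

The last assertion follows because the curve $\PP(V_2)/\Alt_5$ is rational.
\end{proof}

\section{The quotient $\PP(V_4')/\Alt_5$}
\label{sect:V4prime}

Let $M_{0,n}$ be the variety of ordered $n$-tuples of distinct points of the projective line modulo $\PGL_2(\CC)$. Moving the first three points to $0,1,\infty$ identifies it with an open subset of $\CC^{n-3}$. The group $\Alt_5$ acts on $M_{0,5}$ and $M_{0,6}$ by permuting the first five points. A $3$-cycle changes the cross-ratio of four general points, so the action of the simple group $\Alt_5$ on $M_{0,5}$ is faithful.

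\begin{theorem}
\label{thm:V4prime}
We have $\PP(V_4')\approx M_{0,5}\times\PP^1$. In particular, $\PP(V_4')/\Alt_5$ is rational.
\end{theorem}

\begin{proof}
A general point of $\PP(V_4')$ is a tuple $(x_1,\dots,x_5)$ of distinct numbers, taken modulo the substitutions $x\mapsto ax+b$. These substitutions form the stabilizer of $\infty$ in $\PGL_2(\CC)$. Hence adding $\infty$ as a sixth point gives $\PP(V_4')\approx M_{0,6}$.

The variety $M_{0,6}$ is the complement of the five marked sections $D_1,\dots,D_5$ in the universal curve $\pi\colon C\to M_{0,5}$. The group $\Alt_5$ acts on $C$: one permutes the marked points and then applies the unique M\"obius transformation taking the first three to $0,1,\infty$. This action extends the one on $M_{0,6}$ and permutes the $D_i$. Therefore
\[
\LLL:=\omega_{C/M_{0,5}}^{\otimes2}(D_1+\dots+D_5)
\]
is an $\Alt_5$-equivariant line bundle. The fibers of $\pi$ are projective lines, and $\LLL$ has degree $-4+5=1$ on them. So $E:=(\pi_*\LLL)^\vee$ is an $\Alt_5$-vector bundle of rank two, and evaluation of sections is an equivariant isomorphism $C\simeq\PP(E)$. By Lemma~\ref{lemma:noname} we have $\PP(E)\approx M_{0,5}\times\PP^1$. Finally, the surface $M_{0,5}/\Alt_5$ is rational by Theorem~\ref{thm:Cast}.
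\end{proof}

\section{The quotient $\PP(V_5)/\Alt_5$}
\label{sect:V5}

The representation $V_3$ is the complexification of the space $\RR^3$ containing the icosahedron. Choose orthonormal coordinates $x,y,z$ in which the vertices are
\[
(\pm1,\pm\tau,0),\qquad(0,\pm1,\pm\tau),\qquad(\pm\tau,0,\pm1),\qquad\text{where }\tau=\tfrac{1+\sqrt5}2 .
\]
Let $U$ be the $\Alt_5$-module of cubic forms vanishing at the vertices.

\begin{lemma}[{cf.\ \cite[Proposition~1]{H}}]
\label{lemma:cubics}
We have $U\simeq V_4'$, and a basis of $U$ is given by
\[
\begin{array}{ll}
f_0=xyz, & f_1=x(x^2-\tau^{-2}y^2-\tau^2z^2),\\[3pt]
f_2=y(y^2-\tau^{-2}z^2-\tau^2x^2),\qquad & f_3=z(z^2-\tau^{-2}x^2-\tau^2y^2).
\end{array}
\]
\end{lemma}

\begin{proof}
The sign changes of the coordinates preserve the set of vertices, so $U$ is spanned by their common eigenvectors. Such a cubic is either a multiple of $xyz$ or, up to a cyclic permutation of the variables, has the form $x(ax^2+by^2+cz^2)$. The first one vanishes at all the vertices. The second one does so exactly when $a+b\tau^2=a\tau^2+c=0$. This gives the basis.

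The irreducible representations of $\Alt_5$ have dimensions $1,3,3,4,5$. So if $U\not\simeq V_4'$, then $U$ contains a non-zero invariant. The sign changes of determinant $1$ belong to $\Alt_5$, hence this invariant is a multiple of $xyz$. Then $\Alt_5$ permutes the three coordinate planes. Being simple of order $60$, it preserves each of them, which contradicts the irreducibility of $V_3$.
\end{proof}

\begin{theorem}
\label{thm:V5}
We have $\PP(V_5)\approx\PP(V_4')\times\PP^1$. In particular, $\PP(V_5)/\Alt_5$ is rational.
\end{theorem}

\begin{proof}
By the Clebsch--Gordan formula, $\Sy^2(V_3)=V_1\oplus V_5$. Thus $V_5$ is the space of traceless quadratic forms in $\partial_x,\partial_y,\partial_z$. Consider the equivariant map
\[
\beta\colon V_5\times U\to V_3^\vee,\qquad\beta(D,f)=Df,
\]
and take $D_0:=\partial_x^2-\partial_y^2$. Then
\[
D_0f_0=0,\qquad D_0f_1=(6+2\tau^{-2})\,x,\qquad D_0f_2=-(6+2\tau^2)\,y,\qquad D_0f_3=2(\tau^2-\tau^{-2})\,z .
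\]
The three coefficients are non-zero, so $\beta(D_0,\,\cdot\,)$ is surjective. The operators $\partial_y\partial_z$, $\partial_z\partial_x$, $\partial_x\partial_y\in V_5$ take $f_0$ to $x$, $y$, $z$, so $\beta(\,\cdot\,,f_0)$ is surjective as well. By Lemmas~\ref{lemma:double} and~\ref{lemma:cubics} we have $\PP(V_5)\approx\PP(E)$, where $E\subset B\times V_5$ is a subbundle of rank two over an open subset $B\subset\PP(V_4')$. Since $Z$ acts trivially on $E$, Lemma~\ref{lemma:noname} gives $\PP(E)\approx\PP(V_4')\times\PP^1$. The last assertion follows from Theorem~\ref{thm:V4prime}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:proj}}
\label{sect:proof}

We may assume that $V\ne0$. The normal subgroups of $G$ form a chain, so we can write $V=U\oplus W$, where $U$ is irreducible and has the same kernel as $V$. Put $m:=\dim W$. The variety $\PP(U)/G$ is rational: this follows from Theorem~\ref{thm:Cast} if $\dim U\le3$, and from Theorems~\ref{thm:V46}, \ref{thm:V4prime} and~\ref{thm:V5} otherwise.

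\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lemma:noname} to the vector bundle $V\to U$. This gives $V\approx U\times\Aff^m$, so it suffices to show that $U/G$ is rational. We have $U\approx\OOO(-1)$, the tautological bundle on $\PP(U)$. If $Z$ acts trivially on $U$, then $\OOO(-1)\approx\PP(U)\times\Aff^1$ by Lemma~\ref{lemma:noname}. Otherwise the map $u\mapsto u\otimes u$ identifies $\OOO(-1)/Z$ with $\OOO(-2)$, and $\OOO(-2)\approx\PP(U)\times\Aff^1$ by the same lemma. In both cases $U/G$ is birational to the rational variety $(\PP(U)/G)\times\Aff^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
We may assume that $G$ acts non-trivially on $V$, so that the kernel of the action on $\PP(U)$ is $Z$. The projection from $\PP(W)$ identifies $\PP(V)\setminus\PP(W)$ with the vector bundle $E:=\Hom(\OOO(-1),W)$ of rank $m$ over $\PP(U)$. If $Z$ acts trivially on $E$, then $\PP(V)\approx\PP(U)\times\Aff^m$ by Lemma~\ref{lemma:noname}, and we are done.

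Otherwise $V$ is faithful, hence so is $U$, and $-1$ acts on $\OOO(-1)$ as $-1$. By Lemma~\ref{lemma:noname} we may replace $E$ by $\OOO(-1)^{\oplus a}\oplus\OOO^{\oplus(m-a)}$ for some $a\ge1$. The projection to the first summand makes this a $G$-vector bundle of rank $m-1$ over the variety $\OOO(-1)\approx U$, on which $G$ acts faithfully. Applying the lemma once more we get $\PP(V)\approx U\times\Aff^{m-1}$. Hence $\PP(V)/G$ is rational by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{CTS}

\bibitem[Be]{B}
A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., London Math. Soc. Student Texts 34, Cambridge Univ. Press, 1996.

\bibitem[BK]{BK}
F.~A.~Bogomolov and P.~I.~Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126} (1985), 584--589.

\bibitem[CTS]{CTS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 113--186.

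\bibitem[Do]{Dom}
M.~Domokos, \emph{Covariants and the no-name lemma}, J. Lie Theory \textbf{18} (2008), 839--849.

\bibitem[Hi]{H}
N.~Hitchin, \emph{Spherical harmonics and the icosahedron}, arXiv:0706.0088.

\bibitem[KP]{KP}
I.~Ya.~Kolpakov-Miroshnichenko and Yu.~G.~Prokhorov, \emph{Rationality construction of fields of invariants of some finite four-dimensional linear groups associated with Fano threefolds}, Math. Notes \textbf{51} (1992).

\bibitem[KV]{KV}
M.~Kervaire and T.~Vust, \emph{Fractions rationnelles invariantes par un groupe fini: quelques exemples}, in: Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989, 157--179.

\bibitem[Ma]{Maeda}
T.~Maeda, \emph{Noether's problem for $A_5$}, J. Algebra \textbf{125} (1989), 418--430.

\bibitem[Pr]{P}
Yu.~Prokhorov, \emph{Icosahedron in birational geometry}, Russ. J. Math. Phys. \textbf{32} (2025), no.~1; arXiv:2411.15334. Numbering refers to the arXiv version.

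\bibitem[Re]{R}
Z.~Reichstein, \emph{On a rationality problem for fields of cross-ratios}, arXiv:1807.00081.

\bibitem[SB]{SB}
N.~I.~Shepherd-Barron, \emph{Invariant theory for $S_5$ and the rationality of $M_6$}, Compositio Math. \textbf{70} (1989), 13--25.

\bibitem[Ts]{Ts}
H.~Tsunogai, \emph{Toward Noether's problem for the fields of cross-ratios}, Tokyo J. Math. \textbf{39} (2017), 901--922.

\end{thebibliography}

\end{document}
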